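# Thullen extension of Hermitian holomorphic bundles: the sharp exponent is 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Main Theorem of Siu's paper [S] asserts Thullen-type extension for holomorphic bundles with curvature in $L^p$, $p>1$, and describes the extension by $L^2$ sections. The theorem is false as stated, so it has no proof at full strength. We prove each of its assertions in exactly the range where it holds. A coherent extension always exists if and only if $p\ge2$. The $L^2$ description is always valid if and only if $p\ge\dim X$.

## 1. Introduction

Let $X$ be a complex manifold of dimension $n\ge2$, let $Y\subset X$ be a connected nonsingular hypersurface, and let $G$ be an open set meeting $Y$. Let $E$ be a holomorphic bundle of rank $k$ on $(X\setminus Y)\cup G$, with a smooth Hermitian metric $h$, Chern connection $\nabla$ and curvature $F$. Assuming $|F|\in L^p_{\rm loc}(X)$ for some $p>1$, the Main Theorem of [S] asserts the following.

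**(I)** $E$ has a unique reflexive coherent extension $\mathcal F$ to $X$.

**(II)** $\mathcal F$ is defined by the presheaf whose sections over $Q$ are the holomorphic sections $s$ on $Q\setminus Y$ with $|s|\in L^2_{\rm loc}(Q\setminus Z_s)$, for some subvariety $Z_s\subset Q\cap Y$ of dimension at most $n-2$.

We have worded (II) as in [S, Theorem 5.5].

**Theorem A.** *In every dimension $n\ge2$ there are:*

1. *an example of rank two, with $|F|\in L^p_{\rm loc}$ for all $p<2$, that has no coherent extension;*
2. *an example of rank one, with $|F|\in L^p_{\rm loc}$ for all $p<n$, for which (II) fails.*

A *chart* will mean coordinates $(z,w)\in\mathbb C\times\mathbb C^{n-1}$ with $Y=\{z=0\}$. A *box* is a relatively compact subset $\mathbb D\times W$ of a chart, where $\mathbb D$ is the unit disc and $W$ is a ball.

**Theorem B.** *If $|F|\in L^2_{\rm loc}(X)$, then (I) holds. For a box $P$, the space $\mathcal F(P)$ consists of the holomorphic sections $s$ on $P\setminus Y$ such that $|s(\cdot,w)|$ is square integrable near $z=0$ for almost every $w$. If $|F|\in L^n_{\rm loc}(X)$, then (II) also holds.*

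**The error in [S].** Section 3.2 of [S] derives
$$\|f\|_{L^N(D\times W)}\le C\big(\|f\|_{L^2}+\|\partial_{\bar z}f\|_{L^2}\big),\qquad N>2,$$
for $f$ vanishing on $\partial D\times W$. This fails already for the flat trivial bundle, since $f=f_1(z)f_2(w)$ would give $\|f_2\|_{L^N}\le C\|f_2\|_{L^2}$. Cauchy's formula integrates over one variable, but the potential estimate applied to it integrates over all variables. The gap is present for every $p$, so Theorem B needs a different proof.

**Previous results and what is new.** Bando [Ba] extended bundles with $L^2$ curvature across a point of a surface. Bando and Siu [BS] did so across subvarieties of codimension at least two; see also [HT]. Thullen extension under Nakano semipositivity was announced by Siu and proved in all dimensions by Delécluse and Ivashkovych [DI].

For $n=2$, Theorem B is close to known results in gauge theory. Sibner and Sibner [SS] and Råde [R] showed that codimension-two singularities of finite-energy connections on four-manifolds are governed by their limit holonomy. Biquard [Bi] studied holomorphic extension across a curve for $p>2$.

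To my knowledge, Theorem A, Theorem B in arbitrary dimension, and the proof given here are new. We use none of the results just listed. The proof needs no gauge fixing, boundary value problem, gap sheaves or slicing theorem for sheaves. Its main step is a Hardy inequality, Lemma 4, obtained by integration by parts.

**Standard tools.** We use basic Hodge theory and elliptic theory, the Sobolev and Kato inequalities, Cartan's theorems, Grauert's direct image theorem, and the following facts.

* **Oka–Grauert.** A topologically trivial holomorphic bundle on a Stein manifold is trivial.
* **Rigidity.** A holomorphic bundle on $\mathbb P^1\times U$ that is trivial on one fibre $\mathbb P^1\times\{w\}$ is trivial near that fibre.
* **Reflexive sheaves.** A reflexive coherent sheaf is locally the kernel of a map of free sheaves. Its sections extend uniquely across subvarieties of codimension at least two. On a smooth surface it is locally free.
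* **Trudinger** [GT, Lemma 7.13]. If $\Phi$ is the Newtonian potential of a compactly supported function in $L^n(\mathbb R^{2n})$, then $e^{\Phi}\in L^1_{\rm loc}$.
* **Rothstein.** Let $T\subset\mathbb C^m$ be a domain and let $f$ be holomorphic on $T\times\varepsilon\mathbb D$. If $f(t,\cdot)$ extends meromorphically to $\mathbb D$ for almost every $t$, then $f$ extends meromorphically to $T\times\mathbb D$.

For the last statement see [JP, Theorem 4.1 and step (4) of its proof]. There $f$ is extended to $\{|\lambda|<R(t)\}$, with $-\log R$ plurisubharmonic and $R\ge1$ almost everywhere. Hence $R\ge1$ everywhere.

## 2. Proof of Theorem A

### Failure of (I)

On $\mathbb C^2\setminus0$ put $\rho^2=|z|^2+|w|^2$ and
$$\beta_0=\frac{\bar z\,d\bar w-\bar w\,d\bar z}{\rho^4},\qquad f(\zeta)=\sum_{m\ge0}e^{-m^2}\zeta^m,\qquad \beta=f(\bar z/\rho^2)\,\beta_0 .$$
Since $\bar\partial\beta_0=0$ and $\bar\partial(\bar z/\rho^2)=-w\beta_0$, we have $\bar\partial\beta=0$. Thus
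$$\bar\partial_E(u,v)=(\bar\partial u+v\beta,\ \bar\partial v)$$
defines a holomorphic bundle $E$ of rank two. Take $X=\mathbb C^2$, $Y=\{z=0\}$ and $G=\mathbb C^2\setminus0$.

*There is no coherent extension.* Otherwise finitely many holomorphic sections $(u_j,v_j)$ would generate $E$ on a punctured ball. The $v_j$ extend holomorphically over $0$ by Hartogs' theorem, and have no common zero outside $0$. By the Nullstellensatz, $z^m=\sum g_jv_j$ near $0$ for some $m$ and some holomorphic $g_j$. Hence $z^m\beta=-\bar\partial\sum g_ju_j$. On a small sphere $\Sigma$ about $0$, Stokes' theorem gives
$$\int_\Sigma z^m\beta\wedge dz\wedge dw=0 .$$
But the Bochner–Martinelli form $\beta_0\wedge dz\wedge dw$ restricts to a nonzero constant multiple of the area form $d\sigma$. By rotation in $z$, the integral is a nonzero multiple of $e^{-m^2}\rho^{-2m}\int_\Sigma|z|^{2m}d\sigma>0$. This is a contradiction.

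*The metric.* Put $\varphi=(\log\rho)^2$ and $|(u,v)|_h^2=e^{-2\varphi}|u|^2+|v|^2$. In the unitary frame $(e^\varphi,0),(0,1)$ the Chern connection is $d+\alpha-\alpha^*$, where
$$\alpha=\begin{pmatrix}\bar\partial\varphi&e^{-\varphi}\beta\\0&0\end{pmatrix}.$$
Let $\rho<1/2$. Since $m|\log\rho|\le(m^2+\varphi)/2$, we have $|f|+|f'|\le Ce^{\varphi/2}$ on $|\zeta|\le1/\rho$. So $\beta$ and its first derivatives are $O(\rho^{-5}e^{\varphi/2})$. As $e^{-\varphi/2}$ vanishes to infinite order at $0$, the form $e^{-\varphi}\beta$ and its first derivatives are bounded. Therefore
$$|F|\le C\big(1+|\nabla\varphi|^2+|\nabla^2\varphi|\big)\le C\rho^{-2}(\log\rho)^2 .$$
This is in $L^p$ near $0\in\mathbb R^4$ for every $p<2$.

For $n>2$, take the product with $\mathbb C^{n-2}$. A coherent extension would restrict to a coherent extension on $\mathbb C^2\times\{0\}$.

### Failure of (II)

Let $X=\mathbb C^n$ and $Y=\{z=0\}$. Let $K$ be a closed ball in $Y$, let $(a_j)$ be dense in $K$, and put $G=X\setminus K$. Give the trivial line bundle the metric $e^{\varphi}$, where
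$$\varphi(x)=\sum_j2^{-j}(\log|x-a_j|)^2 .$$
This function is smooth on $G$. The second derivatives of $(\log|x|)^2$ lie in $L^p_{\rm loc}(\mathbb R^{2n})$ for $p<n$. By Minkowski's inequality, so does $|F|$.

Let $Q$ be a ball centred on $K$, and let $s$ be a section over $Q$ as in (II). Some $a_j$ lies in $Q\setminus Z_s$. Since $\varphi\ge0$, the function $s$ is square integrable near $a_j$ in the ordinary sense, so it extends holomorphically there. Since $e^\varphi$ grows faster than every power of $|x-a_j|^{-1}$, the function $s$ vanishes to infinite order at $a_j$. So $s=0$.

The sheaf in (II) therefore has zero stalks on $K$, whereas the reflexive extension is $\mathcal O_X$. ∎

## 3. The candidate sheaf

From now on $|F|\in L^2_{\rm loc}(X)$. We regard $E$ as a bundle on $X\setminus Y$; the set $G$ returns only at the end. In a chart write $z=re^{i\theta}$. Holomorphic sections satisfy the usual inequalities
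$$\Delta|s|^2\ge|\nabla s|^2-c|F||s|^2,\qquad \Delta\log(1+|s|^2)\ge-c|F| \tag{1}$$
off $Y$. They hold both in the chart and on each disc $w=\text{const}$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_T=\chi(T^{-1}\log\frac1r)$. For a fixed test function $\zeta$,
$$|\Delta(\chi_T\zeta)-\chi_T\Delta\zeta|\le C(Tr)^{-2}\,\mathbf 1_{\{e^{-2T}\le r\le e^{-T}\}}. \tag{2}$$
Testing against $\chi_T\zeta$ and letting $T\to\infty$ gives the following, also when there is no variable $w$.

**(R)** Let $v\ge0$ be continuous and subharmonic off $Y$. If $\iint v(re^{i\theta},w)\,d\theta\,dw=o(\log\frac1r)$ locally in $w$, then $v$ extends subharmonically across $Y$. In particular it is locally bounded.

Call a holomorphic section $s$ on $Q\setminus Y$ *mild* on $Q$ if, locally on $Q$, the function $\log(1+|s|^2)$ is bounded above by a $W^{1,2}$ function. A similar condition appears in [BS].

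**Lemma 1.** *Let $P=\mathbb D\times W$ be a box, and let $\Phi\ge0$ be the Newtonian potential with $\Delta\Phi=-c|F|\mathbf 1_P$. For $s$ holomorphic on $P\setminus Y$, the following are equivalent:*

* (a) *$s$ is mild on $P$;*
* (b) *$|s(\cdot,w)|$ is bounded near $z=0$ for almost every $w$;*
* (c) *$(1+|s|^2)e^{-\Phi}$ is locally bounded on $P$.*

*Proof.* Put $u=\log(1+|s|^2)$ and $m(w)=\|F(\cdot,w)\|_{L^2(\mathbb D)}$, so that $m\in L^2(W)$. When $m(w)<\infty$, let $\Phi_w$ be the Green potential of $c|F(\cdot,w)|$ on $\mathbb D$. Then $0\le\Phi_w\le Cm(w)$. By (1), $u(\cdot,w)-\Phi_w$ is subharmonic on the punctured disc.

(a)⇒(b). For almost every $w$, a $W^{1,2}$ majorant of $u$ restricts to a $W^{1,2}$ function of $z$ near $0$. Its circle means are $O(\sqrt{\log(1/r)})$ by Cauchy–Schwarz. Apply (R) in one variable to $(u(\cdot,w)-\Phi_w)^+$.

(b)⇒(c). For almost every $w$, the maximum principle gives
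$$u(z,w)\le Cm(w)+\max_{|z'|=1/2}u(z',w)\qquad(0<|z|\le\tfrac12).$$
So (R) applies to $(u-\Phi)^+$.

(c)⇒(a). We have $\Phi\in W^{1,2}_{\rm loc}$. ∎

Let $\mathcal F$ and $\mathcal F'$ be the sheaves of mild sections of $E$ and $E^*$. By Lemma 1 they are $\mathcal O_X$-modules with the following properties.

* **(M1)** A section that is mild outside a closed subset of $Y$ of measure zero in $Y$ is mild.
* **(M2)** Let $t$ be a mild section of $E^*$. Let $s$ be holomorphic off $Y$, with $|s(\cdot,w)|\in L^2$ near $0$ for almost every $w$. Then $t(s)$ extends holomorphically across $Y$. Indeed, its negative Laurent coefficients in $z$ are holomorphic in $w$ and vanish almost everywhere.
* **(M3)** If $|F|\in L^n_{\rm loc}$, then mild sections are in $L^2_{\rm loc}$. This follows from (c) and Trudinger's inequality.

Call $y\in Y$ *regular* if near $y$ the bundle $E$ has a mild frame whose dual frame is mild. By (M2), these frames then freely generate $\mathcal F$ and $\mathcal F'$ near $y$. The regular points form an open set $\Omega\subset Y$.

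**Lemma 2.** *Let $N$ be a ball in a chart, centred on $Y$. Call $x\in N$ spanned if there are $s_1,\dots,s_k\in\mathcal F(N)$ and $t_1,\dots,t_k\in\mathcal F'(N)$ such that $\det(t_i(s_j))$ is nonzero at $x$. Suppose that all points of $N\setminus Y$ and one point of $N\cap Y$ are spanned. Then $\mathcal F|_N$ is coherent and reflexive. If $n=2$, then $N\cap Y\subset\Omega$.*

*Proof.* Take $s_j,t_i$ for the spanned point of $Y$, and put $Z=Y\cap\{\det(t_i(s_j))=0\}$. This set has codimension at least two in $N$. Inverting the matrix $(t_i(s_j))$ shows that the points of $(N\cap Y)\setminus Z$ are regular, with frame $(s_j)$.

The map $(t_1,\dots,t_k)$ embeds $\mathcal F|_N$ in $\mathcal O^k$. The subsheaf $\mathcal G$ generated by $\mathcal F(N)$ is therefore a subsheaf of $\mathcal O^k$ generated by global sections, so it is coherent. Off $Z$ it is locally free and equals $\mathcal F$. Sections of $\mathcal G^{**}$ extend uniquely across $Z$, and so do sections of $\mathcal F$, by (M1). Hence $\mathcal F|_N\cong\mathcal G^{**}$.

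In the same way, the natural map $\mathcal F'\to\mathcal F^*$ is an isomorphism off $Z$, and hence on $N$. If $n=2$, then $\mathcal F$ is locally free, and its local frames have mild duals. ∎

The use of the double dual follows [S, 5.4].

## 4. Dimension two

In this section $X=\mathbb D\times W$, where $W\subset\mathbb C$ is any domain and $Y=\{0\}\times W$. We assume $\Omega\ne\emptyset$ and prove that $\Omega=Y$. The main point is to show that, in the Bochner–Kodaira method, forms supported away from $Y$ suffice.

### 4.1. Holonomy around $Y$

Let $H$ be the holonomy of $\nabla$ around the circle $\{|z|=r\}\times\{w\}$. The operator norm $b(r,w)=\|H-\mathrm{Id}\|\le2$ does not depend on the base point. The idea of studying its limit comes from [SS].

**Lemma 3.** *The function $V=|F|+b/r^2$ lies in $L^2_{\rm loc}(X)$.*

*Proof.* The formula for the variation of holonomy shows that $b$ is locally Lipschitz for $r>0$, with
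$$|\partial_rb|+|\nabla_wb|\le C\oint_{|z|=r}|F|\,|dz| . \tag{3}$$
Thus $b_0(w)=\lim_{r\to0}b(r,w)$ exists for almost every $w$. The averages $b_\varepsilon=\varepsilon^{-1}\int_0^\varepsilon b\,dr$ converge boundedly to $b_0$. For $W'\Subset W$, (3) and Cauchy–Schwarz give
$$\|\nabla_wb_\varepsilon\|_{L^1(W')}\le C\|F\|_{L^2(\varepsilon\mathbb D\times W')}\longrightarrow0 .$$
So $b_0$ is constant.

Take a mild frame $(s_j)$ with mild dual near a regular point. Choose $w$ so that both frames are bounded, and $F(\cdot,w)\in L^2$, near $z=0$. On this disc, test the first inequality of (1) against $\chi_T\zeta$. By (2), $\nabla s_j\in L^2$ near $0$. Hence $\sum_j\oint_{|z|=r}|\nabla s_j|\,|dz|\to0$ along a sequence $r\to0$. Since the dual frame is bounded, $b$ is at most a constant times this sum. Therefore $b_0=0$.

Now (3) gives $b/r^2\le Cr^{-2}\int_{|z|<r}|F(z,w)|$. Apply Hardy's inequality $\|t^{-1}\int_0^tf\|_{L^2}\le2\|f\|_{L^2}$ to the circle means of $|F|$, in the variable $t=r^2$. Integrating in $w$ finishes the proof. ∎

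### 4.2. A Hardy inequality and a density lemma

Write $z=x_1+ix_2$ and $w=x_3+ix_4$. Let $c_1,\dots,c_4$ be skew-Hermitian endomorphisms of a Hermitian vector space $S$, with $c_ic_j+c_jc_i=-2\delta_{ij}$. Near $y\in Y$ consider the operators
$$D_0=\sum_{j=1}^4c_j\nabla_j,\qquad D=D_0+\sum_{j=1}^4\gamma_j\nabla_j+\gamma_0 \tag{4}$$
on $S\otimes E$. The $\gamma_j$ are $\operatorname{End}S$-valued functions, smooth across $Y$, with $\gamma_j(y)=0$ for $j\ge1$. Unlabelled norms are $L^2$ norms.

**Lemma 4.** *There are a ball $N$ about $y$ and a constant $C$ such that*
$$\|\nabla(r^a\phi)\|+a\|r^{a-1}\phi\|\le C\|r^aD\phi\| \tag{5}$$
*for all $a\in(0,\frac12]$ and all $\phi\in C_c^\infty(N\setminus Y,S\otimes E)$.*

As in the magnetic Hardy inequality of Laptev and Weidl [LW], the gain comes from a spectral gap on circles.

*Proof.* All constants will be independent of $a$. We first treat $D_0$. The unitary map $R_\theta=\exp(\frac\theta2c_1c_2)$ commutes with $c_3,c_4$. It conjugates $c_1,c_2$ to Clifford multiplication by the radial and angular unit vectors. Write $r^a\phi=R_\theta\psi$. Since $R_{2\pi}=-1$, the section $\psi$ is antiperiodic in $\theta$. Using $c_2c_1c_2=c_1$, we find
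$$R_\theta^{-1}r^aD_0\phi=A\psi+r^{-1}A'\psi+(\tfrac12-a)r^{-1}c_1\psi, \tag{6}$$
where $A=c_1\nabla_r+c_3\nabla_3+c_4\nabla_4$ and $A'=c_2\nabla_\theta$. Put
$$I=\|r^aD_0\phi\|,\qquad J=\|r^{-1}\nabla_\theta\psi\|,\qquad M=\|r^{-1}\psi\|,\qquad \mathcal E=\int V|\psi|^2 .$$

The operators $A$ and $A'$ are symmetric for the measure $dr\,d\theta\,dx_3\,dx_4$. In $AA'+A'A$ the derivatives cancel, leaving a curvature term bounded by $Cr|F|$. For Euclidean measure this says $|\operatorname{Re}\langle A\psi,r^{-1}A'\psi\rangle|\le C\mathcal E$. Pairing (6) with $r^{-1}A'\psi$ gives $J^2\le(I+(\frac12-a)M)J+C\mathcal E$. Hence
$$J^2\le\big(I+(\tfrac12-a)M\big)^2+C\mathcal E .$$

On antiperiodic sections over a circle, the eigenvalues of $i\nabla_\theta$ lie in $\frac12+\mathbb Z\pm\frac{\vartheta}{2\pi}$, where $e^{i\vartheta}$ runs over the eigenvalues of $H$ and $|\vartheta|\le\pi b/2$. Their absolute values are at least $\frac12-\frac b4$, so their squares are at least $\frac14-\frac b4$. Thus
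$$J^2\ge\tfrac14M^2-\tfrac14\mathcal E .$$

Together these bounds give $a(1-a)M^2\le I^2+IM+C\mathcal E$. Multiplying by $a$ and using $a\le\frac12$, we get $(aM)^2\le C(I^2+\mathcal E)$. Since $D_0^2=\nabla^*\nabla+O(|F|)$, we also have
$$\|\nabla(r^a\phi)\|^2\le(I+aM)^2+C\mathcal E\le C(I^2+\mathcal E).$$
The inequalities of Hölder, Sobolev and Kato in $\mathbb R^4$ give $\mathcal E\le C\|V\|_{L^2(N)}\|\nabla(r^a\phi)\|^2$. By Lemma 3, this term is absorbed when $N$ is small. This proves (5) for $D_0$.

Finally, $\|r^a\nabla\phi\|$ is at most the left side of (5), and $\|r^a\phi\|\le C\operatorname{diam}(N)\|\nabla(r^a\phi)\|$. So $D-D_0$ is also absorbed when $N$ is small. ∎

Shrink $N$ so that $r\le1$ and $D$ is elliptic on it. Let $\mathcal H$ be the completion of $C_c^\infty(N\setminus Y,S\otimes E)$ in the norm $\|\phi\|+\|\nabla\phi\|$.

**Lemma 5.** *Suppose $D$ is formally self-adjoint for a smooth volume form near $\overline N$. Let $g\in L^2$ have compact support in $N$. If the distribution $Dg$ on $N\setminus Y$ lies in $L^2$, then $g\in\mathcal H$.*

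*Proof. Step 1.* Suppose in addition that $r^{a-1}g\in L^2$ for some $a\in(0,\frac12]$. By ellipticity, $g\in W^{1,2}_{\rm loc}(N\setminus Y)$. Multiply $g$ by $1-\chi(r/\varepsilon)$. The derivative of the cutoff contributes at most $C\|r^{a-1}g\|_{L^2(r<2\varepsilon)}$ to the right side of (5), and this tends to $0$. So (5) holds for $g$, and $r^ag\in\mathcal H$.

The same applies to $g_\varepsilon=(r+\varepsilon)^{-\kappa a}g$ for $0<\kappa<1$, and gives
$$a\|r^{a-1}g_\varepsilon\|\le C\|Dg\|+C'\kappa a\|r^{a-1}g_\varepsilon\| .$$
Fix $\kappa$ with $C'\kappa\le\frac12$; this choice is independent of $a$. Letting $\varepsilon\to0$ shows that the extra hypothesis also holds with $(1-\kappa)a$ in place of $a$.

By induction it holds for every $a_j=(1-\kappa)^ja$. By (5), the sequence $r^{a_j}g$ is bounded in $\mathcal H$. It converges to $g$ in $L^2$, so $g\in\mathcal H$.

*Step 2.* We show by duality that the extra hypothesis always holds with $a=\frac12$. Use the given volume form for pairings. For test sections $f,\phi$ on $N\setminus Y$, (5) gives
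$$|\langle f,\phi\rangle|\le C\|r^{1/2}f\|\,\|r^{1/2}D\phi\| .$$
By Hahn–Banach there is a solution of $Du=f$ on $N\setminus Y$ with $\|r^{-1/2}u\|\le C\|r^{1/2}f\|$. Take $\zeta\in C_c^\infty(N)$ equal to $1$ near the support of $g$. Step 1 shows that $\zeta u\in\mathcal H$, so we may integrate by parts:
$$|\langle g,f\rangle|=|\langle g,D(\zeta u)\rangle|=|\langle Dg,\zeta u\rangle|\le C\|Dg\|\,\|r^{1/2}f\| .$$
Hence $r^{-1/2}g\in L^2$. ∎

### 4.3. Solving the $\bar\partial$-equation

**Proposition 6.** *Every $y\in Y$ is the centre of a ball $B\Subset X$ with the following properties, for both $E$ and $E^*$.*

1. *Every smooth, $\bar\partial$-closed, square-integrable $(0,1)$-form on $B\setminus Y$ equals $\bar\partial u$ there, for some $u\in L^2_{\rm loc}(B)$.*
2. *If $Q\subset B$ is open, every holomorphic section on $Q\setminus Y$ that lies in $L^2_{\rm loc}(Q)$ is mild.*

*Proof. Choice of the ball.* Fix a small $\varepsilon>0$. Put $\mu(t)=\int_{|x-y|<t}|F|^2$, and choose a small $R_0$ with $\mu(R_0)\le\varepsilon$. Let $R$ minimize $\mu(t)-2\varepsilon t/R_0$ on $[0,R_0]$. The minimum is negative, so $R>0$. Moreover,
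$$\mu(R)-\mu(t)\le2\varepsilon(1-t/R)\qquad(0\le t\le R).$$
Let $B$ be the ball of radius $R$, and rescale it to the unit ball. This preserves $\int|F|^2$. With $\delta=1-|x|^2$ we obtain
$$\int_{\{0<\delta<t\}}|F|^2\le2\varepsilon t\qquad(t>0). \tag{7}$$

*The estimate.* Give $B$ the complete homogeneous Kähler metric $\omega=-i\partial\bar\partial\log\delta$. Its eigenvalues are $\delta^{-1}$ and $\delta^{-2}$, so
$$|F|_\omega^2\,dV_\omega\le C\delta^{-1}|F|^2\,dV .$$
On an $\omega$-ball of radius one, $\delta$ varies by a bounded factor. By (7), the integral of $|F|^2_\omega\,dV_\omega$ over any such ball is at most $C\varepsilon$. These balls are mutually isometric, and some family of them covers $B$ with bounded overlap. Summing their Sobolev inequalities gives
$$\int|F|_\omega f^2\,dV_\omega\le C\sqrt\varepsilon\int\big(|df|_\omega^2+f^2\big)\,dV_\omega \tag{8}$$
for compactly supported Lipschitz functions $f$.

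Give $E$ the metric $\delta h$, whose curvature form is $iF+\omega$. Let $D=\sqrt2(\bar\partial+\bar\partial^*)$ act on $E$-valued $(2,\bullet)$-forms. For a test $(2,1)$-form $g$ on $B\setminus Y$, the Bochner–Kodaira–Nakano and Weitzenböck formulas give, in these metrics,
$$\|g\|^2\le\|Dg\|^2+C\!\int|F|_\omega|g|^2,\qquad \|\nabla g\|^2\le\|Dg\|^2+C\!\int(1+|F|_\omega)|g|^2 .$$
The constants here and in (8) depend at most on the rank. For small $\varepsilon$, (8) with $f=|g|$ and Kato's inequality therefore give
$$\|g\|^2\le C\big(\|\bar\partial g\|^2+\|\bar\partial^*g\|^2\big). \tag{9}$$

*Density.* Take the maximal closed extension of $\bar\partial$ on $B\setminus Y$, and let $g\in\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$. We claim that $g$ is a limit in graph norm of test forms on $B\setminus Y$. By completeness of $\omega$ and a partition of unity, we may assume that $g$ is supported in a small ball. Away from $Y$ the claim is Friedrichs' lemma.

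At a point of $Y$, the metric $\omega$ is diagonal in $(z,w)$. Multiplying $z$ and $w$ by constants makes it Euclidean at that point, and preserves the conclusion of Lemma 3. In a unitary frame for the weighted bundle of forms, $D$ then has the form (4). Lemma 5 proves the claim.

So (9) holds on $\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$. Hörmander's duality argument now solves $\bar\partial$ in $L^2$ for closed $(2,1)$-forms. If $v$ is a $(0,1)$-form in Euclidean $L^2$, then $dz\wedge dw\wedge v$ is in $L^2$ for $\omega$ and $\delta h$. This proves 1.

For 2, apply Lemma 5 to $\zeta s\,dz\wedge dw$, where $\zeta$ is a cutoff with small support. By Kato's inequality $|s|\in W^{1,2}_{\rm loc}(Q)$, and $\log(1+|s|^2)\le|s|$.

The same ball works for $E^*$, whose curvature has the same norm. ∎

### 4.4. Extension

**Proposition 7.** *Every point of $Y$ is regular.*

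*Proof.* Since $Y$ is connected, it suffices to show that $\Omega$ is closed. Let $y\in\overline\Omega$, take $B$ from Proposition 6, and fix $y_0\in\Omega\cap B$. Given $x\in B\setminus Y$, let $L=\{\ell=0\}$ be the complex line through $x$ and $y_0$, with $\ell$ affine.

The line meets $Y$ only at $y_0$. So $\mathcal F$ is locally free on a convex neighbourhood $U$ of $L\cap\overline B$. By Oka–Grauert it has a frame $(\sigma_j)$ on $U$.

We use the usual division argument, as in [S, 4.2]. Choose a cutoff $\zeta\in C_c^\infty(U)$ equal to $1$ near $L\cap\overline B$. By (M3), the closed form $\ell^{-1}\bar\partial\zeta\otimes\sigma_j$ is square integrable on $B$. Write it as $\bar\partial u_j$ with $u_j\in L^2_{\rm loc}(B)$, and put
$$s_j=\zeta\sigma_j-\ell u_j .$$
By Proposition 6(2), $s_j\in\mathcal F(B)$, and $u_j$ is a mild holomorphic section near $L\cap B$.

Construct $t_i\in\mathcal F'(B)$ from the dual frame in the same way. By (M2), $t_i(s_j)=\delta_{ij}$ on $L\cap B$. Thus $x$ and $y_0$ are spanned, and Lemma 2 gives $y\in\Omega$. ∎

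## 5. Arbitrary dimension

As in [BS], we pass to two-dimensional slices. To make the slice extensions fit together, we normalize a frame at $z=\infty$. This is Birkhoff factorization with parameters, familiar from isomonodromic deformations [M].

**Proposition 8.** *Let $P=\mathbb D\times W$ be a box centred at a regular point $(0,0)$. There are $s_j\in\mathcal F(P)$, $t_i\in\mathcal F'(P)$ and $f\in\mathcal O(W)$ such that $f(0)\neq0$ and $t_i(s_j)=f(w)\delta_{ij}$ for $1\le i,j\le k$.*

*Proof. A normalized frame.* The Stein manifold $P\setminus Y$ has the homotopy type of a circle, so $E$ has a holomorphic frame $e$ on it. Multiplying $e$ by a matrix function of $z$, we arrange that $e|_{w=0}$ extends to a frame of the bundle $\mathcal F|_{\mathbb D\times\{0\}}$.

Put $\mathbb A=\mathbb P^1\setminus\{0\}\cong\mathbb C$. Use $e$ to glue $\mathcal F$ to the trivial bundle on $\mathbb A\times W$. For a small ball $U\subset W$ about $0$, this gives a vector bundle $\widehat E$ on $(\mathbb A\times W)\cup(\mathbb P^1\times U)$.

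This bundle is trivial on $\mathbb P^1\times\{0\}$, and hence on $\mathbb P^1\times U$ after shrinking $U$. Write a frame there as $eg$, where $g:\mathbb A\times U\to GL_k(\mathbb C)$ is holomorphic. Normalize it by $g(\infty,w)=\mathrm{Id}$.

*Continuation along lines.* For a complex line $L$ through $0$, put $W_L=W\cap L$. By Fubini's theorem and Lemma 1, almost every $L$ has these two properties:

* the restriction of $E$ to $\mathbb D\times(W_L\setminus0)$ has locally square-integrable curvature;
* for this restriction, $eg$ and its dual frame are mild over $(U\cap L)\setminus0$.

By Proposition 7, the mild sections of the restriction form a vector bundle on $\mathbb D\times(W_L\setminus0)$. Over $(U\cap L)\setminus0$ it has the frame $eg$. It therefore glues with $\widehat E$ to give a bundle on $\mathbb P^1\times W_L$.

The direct image of this bundle on the disc $W_L$ is coherent, and near $0$ it has the basis $eg$. By Cartan's Theorem A, there are $k$ global sections forming a basis at $0$. Write them as $e\sigma$, with $\sigma$ a holomorphic matrix on $\mathbb A\times W_L$. The normalization of $g$ gives
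$$g(z,w)=\sigma(z,w)\,\sigma(\infty,w)^{-1} \tag{10}$$
for $w\in W_L$ near $0$. This formula continues $g$ meromorphically to $\mathbb A\times W_L$. For almost every $w\in W_L$, the continuation $g(\cdot,w)$ is holomorphic on $\mathbb A$, and $eg(\cdot,w)$ is bounded near $z=0$.

*Continuation to $\mathbb A\times W$.* Apply Rothstein's theorem to the entries of $g(z,\lambda\xi)$, with parameter $(z,\xi)\in\mathbb A\times W$ and variable $\lambda\in\mathbb D$. Fixing a generic $\lambda$ near $1$ continues $g$ meromorphically to $\mathbb A\times\lambda W$. Letting $\lambda\to1$ continues it to $\mathbb A\times W$. By the identity theorem, the result agrees with (10) on almost every line.

Every component of the polar set of $g$ is a union of fibres $\mathbb A\times\{w\}$. Otherwise it would be a graph over an open subset of $W$ near a generic point. Then $g(\cdot,w)$ would have a pole for an open set of $w$, contrary to (10).

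So the polar divisor of $g$ comes from a divisor in the ball $W$ that avoids $0$. Let $f_1\in\mathcal O(W)$ define that divisor. The columns $s_j$ of $f_1eg$ are holomorphic on $P\setminus Y$. They are mild by (10), Fubini's theorem and Lemma 1(b).

The same argument, applied to $E^*$, the dual frame $e^*$ and $(g^{\mathsf T})^{-1}$, gives mild sections $(t_i)=f_2e^*(g^{\mathsf T})^{-1}$ with $f_2(0)\ne0$. Take $f=f_1f_2$. ∎

### Proof of Theorem B

A local frame of $E$ on $G$ and its dual are locally bounded. Hence $G\cap Y\subset\Omega$, and $\mathcal F=\mathcal O(E)$ on $(X\setminus Y)\cup G$.

*Regular points are dense.* Any $y\in\overline\Omega$ lies in a box centred at a nearby regular point. By Proposition 8, all points $(0,w)$ of this box with $f(w)\ne0$ are regular. So $\overline\Omega$ is open in $Y$, and therefore equals $Y$. The same argument shows that $Y\setminus\Omega$ has measure zero in $Y$.

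*Coherence.* Given $y\in Y$, take a chart centred at $y$ that contains $\{|z|\le1,\ |w|\le7\}$. Let $N$ be its unit ball. For $x=(z_0,w_0)\in N\setminus Y$, choose a regular point $(0,w_1)$ with $|w_1-w_0|<|z_0|$, and put
$$w'=w-w_1-\frac z{z_0}(w_0-w_1).$$
The box $\{|z|<1,\ |w'|<4\}$ contains $N$ and is centred at a regular point. Also $w'(x)=0$. Proposition 8 shows that $x$ is spanned, as is every point of $N\cap Y$ where $f(w')\ne0$. By Lemma 2, $\mathcal F$ is coherent and reflexive on $N$.

*Uniqueness.* Let $\mathcal F_1,\mathcal F_2$ be reflexive extensions. The sheaf $\mathcal Hom(\mathcal F_1,\mathcal F_2)$ is reflexive, so on small boxes it is the kernel of a map of free sheaves. On such a box the identity of $E$ is a tuple of holomorphic functions off $Y$. If the tuple extends near one point of $Y$, its negative Laurent coefficients vanish identically, and it extends over the whole box.

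Since $Y$ is connected and meets $G$, the identity extends to a map $\mathcal F_1\to\mathcal F_2$ on $X$. By symmetry and torsion-freeness, this map is an isomorphism.

*The sections.* Mild sections are square integrable near $z=0$ on almost every disc, by Lemma 1(b). Conversely, suppose $s$ has this property. By (M2), its coefficients in a mild frame extend holomorphically at each regular point. So $s$ is mild along $\Omega$, and hence mild by (M1). This proves the description of $\mathcal F(P)$.

By Fubini's theorem, every section described in (II) has this property, and so belongs to $\mathcal F$. If $|F|\in L^n_{\rm loc}$, the converse is (M3), with $Z_s=\emptyset$. ∎
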